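\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Vector Bundles on Complex Tori and Kodaira's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Kodaira's problem over complex tori}

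Kodaira's problem is to decide which compact K\"ahler manifolds become projective after an arbitrarily small deformation. We use the terminology of \cite{DEP}.

\begin{Def}
A compact K\"ahler manifold is almost algebraic if it is the central fibre of a smooth proper family over a disc whose fibres over some sequence $t_n\to0$ are projective.
\end{Def}

Algebraic approximations exist for surfaces \cite{Kod63} and threefolds \cite{Lin}, while Voisin \cite{Voi04} gave counter-examples in every dimension $\ge4$. Earlier, Demailly, Eckl and Peternell \cite{DEP} had looked for counter-examples among bundles over a complex torus $T$. Their construction starts from three line bundles and the manifold
\begin{equation}\label{Y}
Y=\PP(\cO\oplus L_1)\times_T\PP(\cO\oplus L_2)\times_T\PP(\cO\oplus L_3).
\end{equation}
It leads to the following statement.

\medskip\noindent
$P(g,k)$: {\it If $T$ is a complex torus of dimension $g$ and $W\subset NS(T)$ is a subgroup of rank $k$, then the period matrix of $T$ is a limit of period matrices of abelian varieties $T_n$ with $W\subset NS(T_n)$.}
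\medskip

The main theorem of \cite{DEP} is $P(3,3)$, proved with the help of computer algebra. Section 3 of that paper raises two further questions: line bundles in higher dimension, and bundles of higher rank in dimension three. We answer both. For $g\ge4$ put
\[
\beta(g)=\max_{2\le r\le g/2}\bigl(2r^2+(g-2r)^2\bigr).
\]

\begin{thm}\label{A}
$P(g,k)$ fails if and only if $g\ge4$ and $3\le k\le\beta(g)$.
\end{thm}

So in dimension three the whole N\'eron--Severi group survives on an approximation. In fact every vector bundle does.

\begin{thm}\label{B}
{\rm(a)} Let $T$ be a complex torus of dimension at most three. Given finitely many holomorphic vector bundles and projective bundles on $T$, of arbitrary ranks, there is a deformation $(T_t)$ of $T$ over a disc to which they all extend, such that $NS(T)\subset NS(T_t)$ for all $t$ and $T_{t_n}$ is an abelian variety for a sequence $t_n\to0$. In particular every fibre product of projective bundles over $T$ is almost algebraic.

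{\rm(b)} For every $g\ge4$ there are a torus $T$ of dimension $g$ and line bundles $L_1,L_2,L_3$ such that $\PP(\cO\oplus L_1\oplus L_2\oplus L_3)$ is not almost algebraic, and the manifold \eqref{Y} does not have the rational cohomology ring of a projective manifold.
\end{thm}

Besides \cite{DEP}, the closest results to (a) are Schrack's theorem on rank two bundles over two-dimensional tori \cite{Sch} and Lin's treatment of $\PP_1$-bundles over surfaces \cite{Lin}. Verbitsky \cite{Ver02,Ver03} showed that the category of coherent sheaves on a \emph{generic} torus does not depend on the complex structure. In (a) the torus is arbitrary, and we must reach algebraic ones.

The idea behind (b) is Voisin's: an endomorphism can forbid polarizations, and it can be recorded by two Poincar\'e bundles \cite{Voi04,Voi06}. See also \cite{GS,HW}. Her examples use blow-ups or quotients. By Theorem \ref{A} two line bundles alone never give an obstruction, and the point of (b) is that three do, already for $g=4$. We do not decide whether non-split $\PP_1$- or $\PP_2$-bundles over tori of dimension $\ge4$ are almost algebraic.

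\section{N\'eron--Severi classes on complex tori}

In this section we prove the positive half of Theorem \ref{A}. Let $V=H_1(T,\Q)$, and regard $W$ as a $\Q$-space of alternating forms on $V$. We use the adjoint algebra, a standard tool for systems of forms:
\[
A=\{(a,b)\in\End V\times(\End V)^{op}:\ \theta(ax,y)=\theta(x,by)\text{ for all }\theta\in W\}.
\]
It has the involution $(a,b)^*=(b,a)$ and acts on $V$ through the first component. The complex structures $J$ on $V_\R$ for which $W$ has type $(1,1)$ correspond to the elements $j=(J,-J)\in A_\R$ with $j^*=-j$ and $j^2=-1$. Conjugating $j$ by a rational unitary element of $A$ gives an isogenous torus.

By Taft's theorem \cite{Taft}, $A=B\oplus\operatorname{rad}A$ with $B$ semisimple and stable under $*$. Let $j_0$ be the component of $j$ in $B_\R$, and put $w=(1-jj_0)/2$. Then $wj_0=jw$, and $w^*w$ commutes with $j_0$. So the unitary element $w(w^*w)^{-1/2}$ conjugates $j_0$ to $j$. It is the exponential of a skew element of the radical, hence a limit of rational unitary elements. It is therefore enough to approximate $j_0$, and \emph{we may assume $j\in B_\R$}.

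\begin{prop}\label{small}
If $g\le3$ or $k\le2$, then $P(g,k)$ holds. The $T_n$ can be taken isogenous to products of elliptic curves.
\end{prop}

\begin{proof}
The symmetric central idempotents of $B$ split $V$ into $W$-orthogonal subspaces stable under $j$. Treating these separately, we may assume that $B$ has no proper $*$-stable ideal. It suffices to approximate $j$ by elements $u/\sqrt d$, where $u\in B$ is skew and $u^2=-d\in\Q_{<0}$. Indeed such an element defines a torus isogenous to a power of $\C/\mathbb Z[\sqrt{-d'}]$, with $d'$ an integer. This approximation is possible in three situations.

(1) \emph{$B=\End_FU$ for a number field $F$, and $*$ is adjoint to a symplectic form $\omega$ on $U$.} The form $\omega(x,jy)$ is symmetric and nondegenerate, so $\omega(x,jx)$ is invertible in $F_\R$ for some $x\in U_\R$. By induction $U_\R$ is an orthogonal sum of planes with bases $(x_i,jx_i)$. Approximate these by rational bases $(x_i',y_i')$ of mutually orthogonal planes, and put $ux_i'=y_i'$, $uy_i'=-x_i'$.

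(2) \emph{$B=C\times C^{op}$ with the exchange involution, where $C$ is $M_n(\Q)$ or an imaginary quadratic field.} For the field there is nothing to do. For $M_n(\Q)$, all square roots of $-1$ are conjugate under $GL_n(\R)$, in which $GL_n(\Q)$ is dense.

(3) \emph{$B$ is a quadratic field with its conjugation, or a quaternion algebra over $\Q$.} Every skew element has a rational square, so any rational skew $u$ near $j$ will do.

We show that one of these occurs. A basis of $W$ is a tuple of matrices. Consider such tuples up to independent changes of basis on the left and on the right, that is, as Kronecker modules. Then $A$ is the endomorphism algebra of our tuple. A primitive idempotent $e\in B_\C$ cuts out an indecomposable summand $M$, namely the restriction of $W$ to $eV_\C\times e^*V_\C$, of size $m\times m'$. The idempotent $e^*$ cuts out the transpose ${}^tM$. Let $F$ be the field of symmetric central elements of $B$, of degree $f$, and let $M_n(\C)$ be a simple factor of $B_\C$. By the Krull--Schmidt theorem there are two possibilities:
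\begin{itemize}
\item[(I)] $F$ is the centre of $B$, $M\simeq{}^tM$ and $2g=fnm$;
\item[(II)] $F$ is not the centre of $B$, $M\not\simeq{}^tM$ and $2g=fn(m+m')$.
\end{itemize}
In case (I), $n$ is even, because $j$ is skew and invertible. If moreover $*$ is orthogonal, we can take $e=e^*$, and then $M$ consists of alternating matrices.

Let $k\le2$. We use Kronecker's classification of pencils \cite[Ch.~XII]{Gan}. Over $\Q$, an indecomposable pencil is either non-square, with only scalar endomorphisms, or square, with a commutative endomorphism ring. Over $\C$, a square indecomposable pencil is isomorphic to its transpose and has members of corank $0$ and $1$. So (II) gives situation (2). In case (I), $B=M_n(F)$, and $M$ cannot be alternating since alternating matrices have even rank. This gives (1).

Let $g\le3$, and consider case (I). If $m=1$, then $B=\End_FV$. Here $M$ is not alternating, since the zero $1\times1$ tuple is decomposable, so we get (1). If $m\ge2$, then $f=1$ and $n=2$, which is (3).

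Now consider case (II). If $m+m'=1$, then $W=0$ and we get (2). The value $m+m'=2$ is impossible. If the centre of $B$ is a field, Galois conjugation gives $m=m'\ge2$. Then $f=n=1$, which is (3). Otherwise $B=C\times C^{op}$ and $fn\le2$. As $C_\R$ contains a square root of $-1$, the dimension $fn^2$ is even. Thus $fn=2$ and $\{m,m'\}=\{1,2\}$. Then $C$ acts faithfully on $\Q^2$, and we get (2).
\end{proof}

Recall that the Hodge group of $T$ is the smallest algebraic $\Q$-subgroup of $GL(V)$ containing the circle $\exp(\R J)$. Its invariant subspaces correspond to subtori, and its invariant alternating forms constitute $NS(T)_\Q$.

\begin{prop}
If $g\ge4$ and $k>\beta(g)$, then $P(g,k)$ holds.
\end{prop}

\begin{proof}
The unitary group of $B$ is reductive, and $j$ lies in a Cartan subalgebra of its real Lie algebra. Approximating a regular element by a rational one, we see that this subalgebra has arbitrarily close conjugates defined over $\Q$. So we may assume that the Hodge group is an algebraic torus.

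Its weights $\chi$ on $V_\C$ satisfy $\chi\ne\chi^{-1}$ and $\chi\ne\bar\chi$. They form Galois orbits of even sizes $2d_i$, with multiplicities $r_i$. Accordingly $T$ is isogenous to $T'\times T''$, where $T'$ comes from the orbits with $d_i=1$ and is a product of elliptic curves. Since $\chi$ and $\chi^{-1}$ have orbits of equal size, $NS(T)_\Q=NS(T')_\Q\oplus NS(T'')_\Q$. Let $h=\dim T''$. If $h\le3$, apply Proposition \ref{small} to $T''$.

Suppose $h\ge4$. Let $m_\chi$ be the multiplicity of $\chi$ in $H_1(T'',\C)$, and let $h_i=d_ir_i$. Then
\[
\rho(T'')=\tfrac12\sum m_\chi m_{\chi^{-1}}\le\tfrac12\sum m_\chi^2=\sum_{d_i\ge2}h_i^2/d_i\le h^2/2 .
\]
Hence $k\le h^2/2+(g-h)^2$. By convexity this is at most $\beta(g)$, unless $h=g$ is odd. In that case some $d_i\ge3$, so $3\le h_i\le g$, and by convexity again
\[
k\le\frac{h_i^2}3+\frac{(g-h_i)^2}2\le\max\Bigl(\frac{g^2}3,\ 3+\frac{(g-3)^2}2\Bigr)\le\frac{(g-1)^2}2+1\le\beta(g).
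\]
Both conclusions contradict $k>\beta(g)$.
\end{proof}

\section{Counter-examples in dimension at least four}

Let $F=\Q(i)$ and $K=F(\alpha)$ with $\alpha^2=1+i$. Let $\sigma$ be the conjugation of $K/F$. As $2$ is not a square in $F$, the field $K$ is not Galois over $\Q$. So $F$ is its only quadratic subfield, and its only CM subfield. We have $K_\R=\C\times\C$, where $\sigma$ exchanges the factors and $F_\R$ is the diagonal. The solutions of $j^2=-1$, $j^\sigma=-j$ are $\pm(i,-i)$. Fix one of them, and let $S$ be the two-dimensional torus $K_\R/\cO_K$ with this complex structure.

When a field of degree $2g$ acts on an abelian variety of dimension $g$, the complex structure is induced from a CM subfield \cite{Shi}. Since $\pm j\notin F_\R$, neither $j$ nor $-j$ makes $S$ algebraic.

Each $r\times r$ matrix $H$ over $K$ with ${}^tH=H^\sigma$ defines a class
\[
\theta_H(x,y)=\Tr_{K/\Q}(\alpha\,{}^txHy^\sigma)\in NS(S^r)_\Q .
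\]
Hence $\rho(S^r)\ge2r^2$. Let $\theta_1,\theta_2,\theta_3\in NS(S^2)$ correspond to
\[
H_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
H_2=\begin{pmatrix}0&\alpha\\-\alpha&0\end{pmatrix},\qquad
H_3=\begin{pmatrix}1&-1\\-1&0\end{pmatrix}.
\]
We use the same letters for their pull-backs to a product $S^2\times T'$.

\begin{lem}\label{never}
No complex structure on the real torus $S^2\times T'$ for which $\theta_1,\theta_2,\theta_3$ have type $(1,1)$ is algebraic.
\end{lem}

\begin{proof}
Such a structure $J$ preserves $\ker\theta_1$, so it descends to $K_\R^2$. There it commutes with $\theta_1^{-1}\theta_2=\operatorname{diag}(\alpha,-\alpha)$ and preserves $\ker(\theta_1+\theta_3)=0\oplus K_\R$. On the quotient $K_\R$ it is therefore multiplication by an element $j'$. It is skew for $\Tr(\alpha xy^\sigma)$, so $j'=\pm j$. Thus the torus has a non-algebraic quotient.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
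Let $E=\C/\mathbb Z[i]$. For a suitable $r\ge2$, the torus $S^r\times E^{g-2r}$ has Picard number at least $\beta(g)$. If $3\le k\le\beta(g)$, take any subgroup $W$ of rank $k$ containing $\theta_1,\theta_2,\theta_3$, and apply Lemma \ref{never}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Let $T=S^2\times E^{g-4}$. Choose line bundles $L_i$ pulled back from $S^2$ with $c_1(L_i)=\theta_i$, and put $L_0=\cO$, $\theta_0=0$. For $i\ne l$ the class $\theta_i-\theta_l$ is nondegenerate on $S^2$ and vanishes on $0\times S$. So it has index $2$, and the K\"unneth formula gives $H^1(T,L_i\otimes L_l^{-1})=0$.

The normal bundles of the four coordinate sections of $\PP(\bigoplus L_i)$ therefore have no $H^1$. By Kodaira's stability theorem \cite{Kod63b}, these sections persist in every small deformation. They map isomorphically to the Albanese torus. Their normal bundles have first Chern classes $\pm(\sum_l\theta_l-4\theta_i)$, so all $\theta_i$ stay of type $(1,1)$. By Lemma \ref{never}, no small deformation is projective.

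The rational cohomology ring of $Y$ is $H^*(T,\Q)[y_1,y_2,y_3]/(y_i^2-\theta_i^2)$, with $\deg y_i=2$. Suppose it is the ring of a projective manifold $Y'$. Let $\delta$ be the real derivation acting by $\sqrt{-1}(p-q)$ on $H^{p,q}(Y')$. It preserves the subring $H^*(T,\R)$ generated by $H^1$. Write $\delta y_i=\sum c_ly_l+b$ with $b\in H^2(T,\R)$. The relation $y_i\,\delta y_i=\theta_i\,\delta\theta_i$ forces $b=0$ and $c_l=0$ for $l\ne i$. Then $c_i$ is a real eigenvalue of $\delta$, so it is zero. Hence $\theta_i\wedge\delta\theta_i=0$. As $\theta_i$ has rank $8$, multiplication by it is injective on $2$-forms, and $\delta\theta_i=0$. So the $\theta_i$ have type $(1,1)$ on the Albanese variety of $Y'$, contrary to Lemma \ref{never}.
\end{proof}

\section{Deformations of bundles in dimension three}

It remains to prove Theorem \ref{B}(a).

\subsection{Free directions}

Let $z_k$ be linear coordinates on $T$, and $\partial_k=\partial/\partial z_k$. For a small constant form $\kappa=\sum\kappa_{lk}\,d\bar z_l\otimes\partial_k$, let $T_\kappa$ be the torus with Cauchy--Riemann operator $\dbar-\kappa$. This is a chart on the space of complex structures on $V_\R$. A $(1,1)$-class $\theta$ keeps its type on $T_\kappa$ exactly when $\kappa\lrcorner\,\theta=0$, which is a linear condition. Put
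\[
\mathfrak s(T)=\{\kappa:\ \kappa\lrcorner\,\theta=0\text{ for all }\theta\in NS(T)\}.
\]
A torus is \emph{semisimple} if it is isogenous to a product of simple tori. Abelian varieties are semisimple. Let $\mathfrak n(T)\subset\mathfrak s(T)$ be the subspace of those $\kappa$ which map $\overline{\Lie T'}$ into $\Lie T''$ whenever $T''\subset T'$ are subtori with $T'/T''$ semisimple.

\begin{lem}\label{semis}
There are arbitrarily small $\kappa\in\mathfrak n(T)$ such that $T_\kappa$ is semisimple.
\end{lem}

\begin{proof}
Let $U\rtimes L$ be a Levi decomposition of the Hodge group over $\Q$. By Mostow's theorem \cite{Mos}, $J=uJ_0u^{-1}$ with $u\in U(\R)$ and $\exp(\R J_0)\subset L(\R)$. The group $U$ fixes $NS(T)$ and acts trivially on semisimple subquotients. Since $L$ is reductive, the torus defined by $J_0$ is isogenous to the product of the simple subquotients of $T$. Now conjugate $J_0$ by elements of $U(\Q)$ tending to $u$.
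\end{proof}

Call $\kappa\in\mathfrak s(T)$ \emph{free} if every projective bundle on $T$ extends to the family $(T_{s^N\kappa})_{|s|<\varepsilon}$, for some $N\ge1$ and $\varepsilon>0$ depending on the bundle.

\begin{prop}\label{free}
Let $T$ be a complex torus of dimension three.
\begin{itemize}
\item[(i)] If $T$ is simple and not algebraic, every $\kappa\in\mathfrak s(T)$ is free.
\item[(ii)] Every $\kappa\in\mathfrak n(T)$ is free.
\item[(iii)] If $T$ is isogenous to $S\times E$, with $S$ a simple non-algebraic surface, every $\kappa\in\mathfrak s(S)\subset\mathfrak s(T)$ is free.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{B}(a), assuming Proposition \ref{free}]
Let $\dim T=3$. Projectivize the given vector bundles, and let $X$ be the fibre product of all the projective bundles. After shrinking, its Kuranishi family is complete at every point of its base \cite{Kur}. As in \cite[\S1]{DEP}, a small deformation of $X$ is again a fibre product of projective bundles over its Albanese torus. Indeed the Albanese map stays a submersion, products of projective spaces are rigid, and the monodromy on the set of factors stays trivial.

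Let $K$ be the reduced subspace of the base over which $NS(T)$ keeps type $(1,1)$. We claim that points with algebraic Albanese torus are dense in $K$. Every nonempty open subset of $K$ contains a smooth open subset $O$ which the period map sends submersively onto a locally closed complex submanifold $Z$ of the space of complex structures.

Let $T'\in Z$, and let $\mathfrak k\subset\mathfrak s(T')$ be a vector space of free elements. Choose $o\in O$ over $T'$. For $\kappa\in\mathfrak k$, the manifold $X_o$ extends over $(T'_{s^N\kappa})$. By completeness this family is induced by a germ of a map to $O$. Hence the local equations of $Z$ vanish on the germ of each line in $\mathfrak k$. So $T'_\kappa\in Z$ for all small $\kappa\in\mathfrak k$.

By Lemma \ref{semis} and (ii), $Z$ contains a semisimple torus. If this torus is not algebraic, it is as in (i) or (iii). Proposition \ref{small}, applied to it or to $S$, then gives an abelian variety in $Z$. This proves the claim.

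In a resolution of $K$, take a coordinate ball centred at a point over the origin. Points with algebraic Albanese torus are dense in it. Put $t_n=1/(n+1)$ and
\[
\gamma(t)=\sum_{n\ge1}c_n\,t\prod_{l<n}(t-t_l).
\]
We can choose the vectors $c_n$ successively, as small as we like, so that each $\gamma(t_n)$ is such a point. Pulling back by $\gamma$ gives the required family of projective bundles. Their total spaces are projective over each $t_n$.

If one of them was $\PP(\cE)$, then $c_1(\cO(1))$ is a rational combination of $c_1(\cE)$ and the relative canonical class. It thus keeps type $(1,1)$, so $\cO(1)$ extends near $t=0$. Its direct image extends $\cE$.

If $\dim T=2$, apply the result to $T\times E$, with $E$ an elliptic curve. The class of $T\times0$ survives, its kernel is a family of subtori deforming $T$, and we restrict to that family. Dimension one is trivial.
\end{proof}

\subsection{Preliminaries on bundles}

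A $\PP_{r-1}$-bundle can be written $\PP(\cE)$, where $\cE$ is a \emph{twisted} bundle: its transition matrices lie in $SL_r$ and satisfy the cocycle condition up to $r$-th roots of unity. Connections make sense on $\cE$, and $\End\cE$ is an ordinary bundle. Multiplication by $r$ kills $H^2(T,\mu_r)$, so $\cE$ becomes an ordinary bundle after pull-back by an isogeny. We call such a pull-back \emph{passing to a cover}. The deck group $\Gamma$ acts on the pull-back up to tensoring with flat line bundles of finite order. So it acts on connections, and invariant ones descend to $\cE$.

For a constant $(1,0)$-vector field $v$, a \emph{$v$-connection} is an operator on smooth sections with $\nabla(\varphi s)=v(\varphi)s+\varphi\nabla s$. It is \emph{holomorphic} if it commutes with $\dbar$. A holomorphic one exists on $\cE$ exactly when $v$ lifts to $\PP(\cE)$. The obstruction is the Atiyah class in $H^1(\End\cE)$. By averaging, existence can be checked on a cover.

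\begin{lem}\label{op}
Let $\nabla_k$ be commuting $v_k$-connections on $\cE$. Let $\alpha_k=\xi_k-\dbar\psi_k$, where the $\xi_k$ are constant $(0,1)$-forms and the $\psi_k$ are smooth functions on $T$ killed by all $v_l$. If $D=\sum\alpha_k\wedge\nabla_k$ anticommutes with $\dbar$, then $\cE$ extends to $(T_{t\kappa})$, where $\kappa=\sum\xi_k\otimes v_k$. Each $\nabla_k$ need only be defined near the support of $\alpha_k$.
\end{lem}

\begin{proof}
We have $D^2=0$. So $\dbar-tD$ is integrable, and defines a holomorphic bundle on the family with Cauchy--Riemann operator $\dbar-t\sum\alpha_k\otimes v_k$. Regard $\xi_k$ as an antilinear function of $z$. The components of $z+t\sum(\xi_k(z)-\psi_k(z))v_k$ are holomorphic coordinates on this family, and they have the periods of $T_{t\kappa}$.
\end{proof}

Call a bundle on a torus \emph{homogeneous} if it is an iterated extension of topologically trivial line bundles. The first part of the next lemma is essentially due to Matsushima and Morimoto \cite{Mat,Mor}.

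\begin{lem}\label{normal}
{\rm(a)} A homogeneous bundle has the form $\bigoplus P\otimes(\C^{n_P},\dbar+\sum N_{P,l}\,d\bar z_l)$. Here the $P$ are distinct unitary flat line bundles and, for each $P$, the $N_{P,l}$ are commuting nilpotent matrices. Homomorphisms between such bundles are constant matrices.

{\rm(b)} Let $E$ be an elliptic curve, and let a bundle on $E\times\Omega$ be homogeneous on $E\times\{s_0\}$. Near $s_0$ it has the form $\bigoplus P\otimes(\C^{n_P},\dbar+N_P(s)\,d\bar z)$, where $N_P$ is holomorphic in $s$ and nilpotent at $s_0$.
\end{lem}

\begin{proof}
A nontrivial $P$ has no cohomology. By the five lemma, constant forms compute the Dolbeault cohomology of $(\C^n,\dbar+\sum N_l\,d\bar z_l)$. This gives (a) by induction on the rank. It also shows that the family parametrized by all matrices $N_P$ has surjective Kodaira--Spencer map at nilpotent matrices. That family is therefore complete, which is (b).
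\end{proof}

We call the flat connection $\bigoplus P\otimes(d+\sum N_{P,l}\,d\bar z_l)$ the \emph{normal connection}. It is compatible with homomorphisms, with translations, and with tensoring by unitary flat line bundles.

\begin{lem}\label{ros}
Let $f:T\to C$ be a surjection onto an elliptic curve whose kernel $B$ is an abelian variety. Let $F\subset B$ be the connected kernel of the algebraic reduction of $T$, and $X\to T$ a projective bundle. Then every $v\in\Lie F$ lifts to $X|_{f^{-1}(c)}$ for all but finitely many $c$.
\end{lem}

\begin{proof}
For $x\in T$ let $X_x\to B$ be the restriction of $X$ to $x+B$. Twist the relative anticanonical bundle by a sufficiently ample bundle on $B$, and take a power. This gives very ample line bundles without higher cohomology on all $X_x$. Their spaces of sections form a vector bundle on $T$, of rank $n$ say. Its frame bundle maps holomorphically and $GL_n$-equivariantly to the Hilbert scheme of $B\times\PP_{n-1}$.

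By Rosenlicht's theorem \cite{Ros}, invariant rational functions separate the orbits in a dense open subset of the Zariski closure of the image. These functions induce meromorphic functions on $T$, which are $F$-invariant. So for $x$ outside a proper analytic subset, $X_{x+y}\simeq X_x$ over $B$ for all small $y\in F$. The automorphisms of $X_x$ covering translations form a Lie group with countably many components. Hence the image of its Lie algebra contains $\Lie F$.
\end{proof}

Let $T_0$ be the largest abelian subvariety of $T$. Every irreducible curve in $T$ lies in a coset of $T_0$. The next lemma adapts an argument used for generic tori in \cite{Voi02,Ver03}.

\begin{lem}\label{struct}
Let $\dim T=3$, and let $\cE$ be a vector bundle. After passing to a cover, the following holds.
\begin{itemize}
\item[(a)] If $T_0=0$, then $\cE$ is an iterated extension of line bundles.
\item[(b)] If $\dim T_0=1$, let $h:T\to S=T/T_0$ be the projection. There is a finite set $Z\subset S$ such that, over $S\setminus Z$, $\cE$ is an iterated extension of bundles $L_j\otimes h^*M_j$. Here $L_j$ is a line bundle on $T$ and $M_j$ is a vector bundle on $S$.
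\end{itemize}
\end{lem}

\begin{proof}
Take a filtration of $\cE$ by saturated subsheaves, of maximal length. It is a filtration by subbundles outside finitely many cosets of $T_0$. Let $G$ be the double dual of a graded piece. It is locally free outside a finite set and has no subsheaf of intermediate rank, so it is stable for every K\"ahler class.

By Bando and Siu \cite{BS}, for each flat K\"ahler form $\omega$ the sheaf $G$ has a Hermite--Einstein metric on its locally free locus, with square integrable curvature. Let $\Theta_0$ be the trace-free part of the curvature. The class $\delta$ of $\tr\Theta_0^2/8\pi^2$ is rational and independent of $\omega$. It lies in $H^4(T,\Q)$, since removing points does not change $H^4$. For every constant $2$-form $\theta$,
\begin{equation}\label{cw}
8\pi^2\,\delta\cdot\theta=\int\tr\Theta_0^2\wedge\theta .
\end{equation}
To see this, write $\theta=d\eta$ near a singular point, with $\eta=O(|z|)$. Replace $\theta$ by $\theta-d(\chi_\varepsilon\eta)$, where $\chi_\varepsilon$ is a cut-off at scale $\varepsilon$. These forms vanish near the point and stay bounded, so dominated convergence applies.

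By \eqref{cw}, $\delta$ has type $(2,2)$, and $\delta\cdot\omega$ is a positive multiple of $\|\Theta_0\|^2$. As this holds for all $\omega$, the element $\delta\in\bigwedge^2V$ is a semipositive class on the dual torus. It comes from an abelian quotient of that torus, so $\delta\in H_2(T_0,\Q)$. If $T_0=0$, we get $\Theta_0=0$.

If $\dim T_0=1$, take $\omega$-orthonormal coordinates with $\partial_1$ tangent to $T_0$, and write $\Theta_0=\sum F_{kl}\,dz_k\wedge d\bar z_l$. The form $\theta=i\,dz_2\wedge d\bar z_2+i\,dz_3\wedge d\bar z_3$ has $\delta\cdot\theta=0$. Since $\sum F_{kk}=0$, the integrand in \eqref{cw} is a positive multiple of $|F_{11}|^2+|F_{12}|^2+|F_{13}|^2$. So contraction with vectors tangent to $T_0$ kills $\Theta_0$.

On a cover, $c_1(G)/\operatorname{rk}G=c_1(L)$ for a line bundle $L$, and $G\otimes L^{-1}$ has a metric with curvature $\Theta_0$. In case (a) it is unitary flat, hence a sum of line bundles. Extension classes extend across points in dimension three, so (a) follows. In case (b) the holonomies along $T_0$ are commuting parallel unitary automorphisms. Outside finitely many cosets, their eigenspaces have the form $P\otimes h^*M$, with $P$ a flat line bundle on $T$. We may take $M=h_*(G\otimes L^{-1}\otimes P^{-1})^{**}$, which is locally free on the surface $S$.
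\end{proof}

\subsection{Simple tori}

\begin{proof}[Proof of Proposition \ref{free}(i)]
Every nonzero class in $NS(T)_\Q$ is nondegenerate, of index $1$ or $2$. Write $\theta>0$ if the index is $1$. This defines a total order. Indeed, suppose $\theta_1,\theta_2>0$ but $\theta_1+\theta_2$ has index $2$. The Hermitian determinant of $\theta_1+t\theta_2$ then changes sign on $(-\infty,0)$, on $(0,1)$ and on $(1,\infty)$. So $\phi=\theta_1^{-1}\theta_2$ has three distinct real eigenvalues on $\Lie T$. For a suitable rational polynomial $p$, the class $\theta_1(p(\phi)\,\cdot,\cdot)$ is positive definite, which is impossible.

A line bundle with $c_1>0$ has cohomology only in degree $1$. One with $c_1<0$ has cohomology only in degree $2$. So we can reorder the filtration of Lemma \ref{struct}(a). On a cover, $\cE$ then has a filtration with graded pieces $L_i\otimes H_i$, where $H_i$ is homogeneous and $c_1(L_1)>c_1(L_2)>\cdots$, starting from the subbundle. There are no nonzero homomorphisms between pieces with different classes. So this filtration is unique, and it descends to the twisted bundle $\cE$. Call its graded pieces $\cE_i$.

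The product of the constant curvature connection on $L_i$ and the normal connection on $H_i$ does not depend on the choice of $L_i$. It descends to a connection $\nabla$ on $\cE_i$, whose curvature is a constant scalar form proportional to $c_1(L_i)$. Lemma \ref{op} applies to $D=\kappa\lrcorner\nabla$, so each $\cE_i$ extends. Finally $H^2(T,\cE_l^*\otimes\cE_i)=0$ for $i<l$, as one sees on the cover. Therefore the successive extension classes extend too.
\end{proof}

\subsection{Tori which are not semisimple}

\begin{proof}[Proof of Proposition \ref{free}(ii)]
We may assume that $T$ is not semisimple, as otherwise $\mathfrak n(T)=0$. Let $\kappa\in\mathfrak n(T)$, and let $\cE$ be a twisted bundle.

\medskip\noindent
\emph{Case 1: $\dim T_0$ is $0$ or $2$.}
There is a semisimple two-dimensional subtorus $B$. Let $f:T\to C=T/B$, and let $z$ be a linear coordinate on $C$. Then $\kappa=d\bar z\otimes v$ with $v\in\Lie B$. We claim that $\cE$ has a holomorphic $v$-connection on almost every fibre of $f$.

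If $B=T_0$, then $v$ is tangent to the kernel of the algebraic reduction, and Lemma \ref{ros} applies. If $T_0=0$, then $B$ is simple. Every class in $NS(T)$ vanishes on $B$, for otherwise the orthogonal of $B$ would be an elliptic curve. By Lemma \ref{struct}(a), $\cE$ is homogeneous on the fibres of a cover, and the claim follows.

By base change, $\cE$ has a holomorphic $v$-connection $\nabla$ over some disc in $C$. Choose a form $\alpha=d\bar z-\dbar\psi$ on $C$ supported in this disc, and apply Lemma \ref{op} to $\alpha\wedge\nabla$. This is Kodaira's regluing construction \cite{Kod63}.

\medskip
From now on $T_0=E$ is an elliptic curve, tangent to $\partial_1$, and $S=T/E$. Every class $\theta\in NS(T)$ vanishes on $E$. Otherwise $T$ would be isogenous to $E\times S$ with $S$ containing no curve, hence semisimple. So the map $\phi_\theta:T\to\hat T$ defined by $\theta$ sends $E$ into $\hat S$.

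We pass to a cover as in Lemma \ref{struct}(b), keeping the same letters. Over $S\setminus Z$ the bundle $\cE$ is homogeneous on each coset of $E$. The normal connections on the cosets define an operator $\nabla_1$ in the direction $\partial_1$. It is $\Gamma$-invariant, but need not be smooth.

\medskip\noindent
\emph{Case 2: $S$ is semisimple.}
We claim that $\phi_\theta(E)=0$ for all $\theta$. Otherwise $S$ is not simple, so it is algebraic. The $\theta$-orthogonal of $E$ is then a two-dimensional subtorus, which $(h,\phi_\theta)$ maps with finite kernel to $S\times\hat S$. It is an abelian surface, contradicting $T_0=E$.

So the restriction of $L_j$ to a coset of $E$ is independent of the coset. The matrices $N_P(s)$ of Lemma \ref{normal}(b) are therefore nilpotent for all $s$, and $\nabla_1$ is holomorphic. It extends to $T$ by Hartogs' theorem. Since $\kappa=\xi\otimes\partial_1$ for a constant form $\xi$, Lemma \ref{op} applies.

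\medskip\noindent
\emph{Case 3: $S$ is not semisimple.}
Then $S$ contains a unique elliptic curve $F/E$, and every class on $S$ has degree zero on it. Let $f:T\to C=T/F$. The only elliptic curve in $\hat S$ is $\hat C$, so $\theta(E,F)=0$ for all $\theta\in NS(T)$. Choose coordinates with $\partial_1,\partial_2$ tangent to $F$. Then $z_3$ is a coordinate on $C$, and
\[
\kappa=(a\,d\bar z_2+a'\,d\bar z_3)\otimes\partial_1+b\,d\bar z_3\otimes\partial_2 .
\]
The constant curvature connection of $L_j$ satisfies
\[
[\dbar,\nabla^{L_j}_1]=p_j\,d\bar z_3,\qquad
[\dbar,\nabla^{L_j}_2]\equiv q_j\,d\bar z_2\pmod{d\bar z_3}
\]
for constants $p_j,q_j$. The condition $\kappa\in\mathfrak s(T)$ gives
\begin{equation}\label{pq}
ap_j=bq_j .
\end{equation}
If $p_j=p_l$, then $c_1(L_j)-c_1(L_l)$ comes from $S$, so $q_j=q_l$.

Restricting $L_j$ to the cosets of $E$ gives an affine map $\lambda_j:C\to\hat E$, whose linear part is determined by $p_j$ and determines it. Choose a finite $\Gamma$-invariant set $\Sigma\subset C$, containing the image of $Z$, such that over $C\setminus\Sigma$:
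\begin{itemize}
\item distinct maps $\lambda_j$ take distinct values;
\item the numbers $h^i(f^{-1}(c),\End\cE)$ are constant;
\item each $M_j$ is homogeneous on the fibres of $S\to C$.
\end{itemize}
The last condition can be met by Lemma \ref{ros}, applied to $\PP(M_j\oplus\cO)$. That lemma gives $M_j$ a holomorphic connection on almost every fibre, and a flat bundle on an elliptic curve is homogeneous.

Over $C\setminus\Sigma$, Lemma \ref{normal} gives a holomorphic splitting $\cE=\bigoplus\cE_\lambda$. Here $\cE_\lambda$ is an iterated extension of the $L_j\otimes h^*M_j$ with $\lambda_j=\lambda$. Let $\mathsf p$ and $\mathsf q$ be the endomorphisms acting on $\cE_{\lambda_j}$ by $p_j$ and $q_j$. They are $\Gamma$-invariant.

Take any $s_0\in S\setminus Z$, possibly over $\Sigma$, and centre $z_3$ at it. Use the local model of Lemma \ref{normal}(b). On $(\C,\dbar+u\,d\bar z_1)$ the unitary connection in the direction $\partial_1$ is $\partial_1-\bar u$. Applied to $L_j$, this shows that the eigenvalues of the $N_P(s)$ are the functions $u_j=-\bar p_jz_3$. On the generalized $u_j$-eigenspace the normal connection is $\partial_1-\bar u_j$. Thus, away from $\Sigma$,
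\begin{equation}\label{loc}
\nabla_1=\partial_1+\bar z_3\,\mathsf p ,
\end{equation}
where $\partial_1$ denotes the holomorphic $\partial_1$-connection of the local model.

Choose a smooth $\Gamma$-invariant function $\psi$ on $C$ which equals $\bar z_3-\bar z_3(c)$ near each $c\in\Sigma$. Then $\eta=d\bar z_3-\dbar\psi$ vanishes near $\Sigma$. By \eqref{loc} and Hartogs' theorem, $\widetilde\nabla_1=\nabla_1-\psi\,\mathsf p$ extends holomorphically across the fibres over $\Sigma$. It is a smooth $\partial_1$-connection on all of $T$, and
\[
[\dbar,\widetilde\nabla_1]=\mathsf p\,\eta .
\]

Next, $\cE_{\lambda_j}\otimes L_j^{-1}$ is homogeneous on each fibre of $f$ over $C\setminus\Sigma$. By base change it has a holomorphic $\partial_2$-connection over every small disc in $C\setminus\Sigma$. The flow of this connection consists of isomorphisms covering translations, so it commutes with the normal connection along $E$. Tensor with $\nabla_2^{L_j}$ and sum over $\lambda$. We obtain local $\partial_2$-connections on $\cE$ satisfying
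\[
[\nabla_2,\nabla_1]=0,\qquad[\nabla_2,\mathsf p]=0,\qquad
[\dbar,\nabla_2]\equiv\mathsf q\,d\bar z_2\pmod{d\bar z_3}.
\]
These conditions are preserved by partitions of unity on $C\setminus\Sigma$ and by averaging over $\Gamma$. So there is an invariant $\nabla_2$ satisfying them over all of $C\setminus\Sigma$. It commutes with $\widetilde\nabla_1$. The operator
\[
D=(a\,d\bar z_2+a'\,d\bar z_3)\wedge\widetilde\nabla_1+b\,\eta\wedge\nabla_2
\]
is smooth on $T$ and descends to the twisted bundle. By \eqref{pq},
\[
\dbar D+D\dbar=(b\,\mathsf q-a\,\mathsf p)\,d\bar z_2\wedge\eta=0 .
\]
Lemma \ref{op} finishes the proof.
\end{proof}

\subsection{Products}

Let $S$ be a simple non-algebraic two-dimensional torus. It contains no curve. Fix $\kappa\in\mathfrak s(S)$. Let $\Lambda=\C[t]/(t^n)$, and let $S_\Lambda$ be the restriction of the family $(S_{t\kappa})$ to $\Lambda$.

Call an object of the derived category of $S$ \emph{basic} if it is $\cO_x[-1]$ for a point $x$, or a vector bundle without subsheaves of intermediate rank. Every vector bundle lies in the triangulated hull of finitely many basic objects. To see this, filter it as in Lemma \ref{struct} and compare the graded pieces with their double duals.

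A nonzero map between basic bundles is an isomorphism, because its determinant cannot vanish on a curve. Together with Serre duality this shows the following. For pairwise non-isomorphic basic objects $G_1,\dots,G_m$ and $G=\bigoplus G_i$, the algebra $\Ext^*(G,G)$ lives in degrees $0,1,2$, and $\Ext^0(G,G)$ has the projectors $e_i$ as a basis.

The next lemma is a version with parameters of the formality theorem for $2$-Calabi--Yau categories; see Davison \cite{Dav}.

\begin{lem}\label{formal}
$G$ extends to a perfect complex $G_\Lambda$ on $S_\Lambda$ such that the dg $\Lambda$-algebra $\RHom(G_\Lambda,G_\Lambda)$ is quasi-isomorphic to $\Ext^*(G,G)\otimes\Lambda$ with zero differential.
\end{lem}

\begin{proof}
A basic bundle is simple. The trace therefore identifies the obstructions to extending it with those for its determinant \cite{Muk}, and these vanish since $\kappa\in\mathfrak s(S)$. For a point $x$, take a nontrivial flat line bundle $P$. As $H^2(P)=0$, Serre's construction gives an extension $0\to P\to M\to I_x\to0$ with $M$ locally free. It extends to $S_\Lambda$, because $\Ext^2(I_x,P)=0$. So each $G_i$ is represented by a bounded complex of vector bundles which extends. Let $G_\Lambda$ be the sum of the extensions.

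The total Dolbeault algebra of $\End G_\Lambda$ has the form $\cA=\cA_0\otimes\Lambda$, with a differential $d$ reducing to the differential $d_0$ of $\cA_0$. Integrating the supertrace against $dz_1\wedge dz_2$ gives a functional $\Tr$ on $\cA^2$. It kills graded commutators. It kills the image of $d$ as well, since $\kappa$ has constant coefficients. Modulo $t$ it induces Serre duality.

The basis $e_i$ of $H^0(\cA_0)$ and the coordinates $\Tr(e_i\,\cdot)$ on $H^2(\cA_0)$ both lift to $\cA$. Hence $H^*(\cA)$ is free over $\Lambda$ and reduces to $H^*(\cA_0)$. As an algebra it is determined by the perfect alternating pairing on $H^1$ and the decomposition $H^1=\bigoplus e_iH^1e_l$. Choosing dual and symplectic bases, we find $H^*(\cA)\simeq\Ext^*(G,G)\otimes\Lambda$.

It remains to prove that $\cA$ is formal. Choose Hermitian metrics for which the $G_i$ are orthogonal. The pairing $\Tr(xy)$ on $\cA_0$ equals $(x,\star y)$ for an anti-unitary operator $\star$. Since $\Tr$ kills $d_0(xy)$, this operator exchanges $d_0$ and $\pm d_0^*$. So $\Tr(xy)=0$ for $x\in\ker d_0^*$ and $y\in\operatorname{im}d_0^*$.

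Now choose a splitting $\cA=H\oplus d\cC\oplus\cC$ compatible with the $e_i$, where $H$ consists of cocycles representing the cohomology. We can arrange that
\[
H^0=\bigoplus\Lambda e_i,\qquad\Tr(e_i\cC^2)=0,\qquad
\cC^1=(\operatorname{im}d_0^*)^1\otimes\Lambda,\qquad H^1\subset\ker d_0^*\otimes\Lambda .
\]
The second condition is obtained by subtracting elements of $H^2$. The third is allowed because a free submodule which is a complement to the cocycles modulo $t$ is a complement. The fourth holds after correcting harmonic forms by elements of $\cC^1$.

Homotopy transfer \cite{Mer} gives a minimal, strictly unital $A_\infty$-model $(H,m_k)$ of $\cA$ over $\bigoplus\Lambda e_i$. Let $k\ge3$. Then $m_k$ vanishes if an argument has degree $0$. For degree reasons it can be nonzero only if all arguments have degree $1$, and its value lies in $H^2$. By the transfer formula, this value is the projection to $H^2$ of a sum of products of two elements of $H^1\oplus\cC^1$, at least one of them in $\cC^1$. All the functionals $\Tr(e_i\,\cdot)$ vanish on such products, and they factor through the projection. Hence $m_k=0$.
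\end{proof}

\begin{proof}[Proof of Proposition \ref{free}(iii)]
First let $\cE$ be an ordinary bundle on $S\times E$. By Serre's theorem for the projection to $S$, it is a quotient of a bundle $M\boxtimes N$, with $N$ a line bundle on $E$. Repeat this with the kernels. Since $\Ext^4$ between vector bundles vanishes on a threefold, $\cE$ is a direct summand, in the derived category, of a four-term complex of such bundles. So $\cE$ lies in the thick subcategory generated by $G\boxtimes N$, where $G$ is as above and $N$ is now a sum of line bundles.

Put $\mathcal B=\Ext^*(G,G)\otimes\RHom(N,N)$. By Lemma \ref{formal} and the K\"unneth formula, the derived endomorphism algebra of $G_\Lambda\boxtimes N$ is $\mathcal B\otimes\Lambda$. By derived Morita theory \cite{Kel}, the thick subcategory generated by this object is the category of perfect $\mathcal B\otimes\Lambda$-modules. Restriction to $t=0$ corresponds to reduction modulo $t$. Tensor the $\mathcal B$-module corresponding to $\cE$ with $\Lambda$. We get a perfect complex $\cE_\Lambda$ restricting to $\cE$, hence a vector bundle, with
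\[
\RHom(\cE_\Lambda,\cE_\Lambda)\simeq\RHom(\cE,\cE)\otimes\Lambda
\]
as dg $\Lambda$-algebras.

Let $R$ be a local Artinian $\Lambda$-algebra. Deformations of $\cE$ over $R$ are classified by Maurer--Cartan elements of $\RHom(\cE_\Lambda,\cE_\Lambda)\otimes_\Lambda\mathfrak m_R$, up to gauge. This set is invariant under quasi-isomorphism \cite{GM}. So it depends only on the $\C$-algebra $R$, functorially in $R$. Make $R[\varepsilon]$, where $\varepsilon^2=0$, a $\C\{t\}$-algebra by $t\mapsto t+\varepsilon$. The map $R[\varepsilon]\to R$ has a section as a map of $\C$-algebras. Since $n$ was arbitrary, we conclude:

\smallskip
$(*)$ {\it For every local Artinian $\C\{t\}$-algebra $R$, every deformation of $\cE$ over $R$ lifts to $R[\varepsilon]$.}
\smallskip

Now let $\cE$ be a twisted bundle on $T$. It becomes ordinary on a cover of the form $S\times E$. The obstruction in $(*)$ lies in $H^2(T_R,\End\cE_R)$, and this group injects into the corresponding group on the cover. So $(*)$ holds for $\cE$.

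Let $K\to(\C,0)$ be the Kuranishi space of $\cE$ relative to the family $(T_{t\kappa})$. Its construction involves only $\End\cE$, so the twist plays no role. Let $(\cO_K,\mathfrak m)$ be its local ring. By $(*)$ and versality, for every $l$ there is a derivation $\cO_K\to\cO_K/\mathfrak m^l$ sending $t$ to $1$. If $t^p=0$ in $\cO_K$ with $p\ge1$ minimal, it follows that $pt^{p-1}\in\bigcap_l\mathfrak m^l=0$, a contradiction. So $t$ is not nilpotent. There is therefore a germ of a curve in $K$, with parameter $s$, on which $t$ is a positive power of $s$. Thus $\kappa$ is free.
\end{proof}

\end{document}
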